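\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\begin{document}

\title{Chern-Simons Binding without Bare Attraction on a Square Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent
We determine how the critical number of particles in the gauged discrete $(2+1)D$ nonlinear Schr\"odinger equation behaves at small Chern-Simons coefficient $k$. In continuous time at any frequency, and in discrete time on a coarse lattice, we prove that it is smaller than the gauge-free value by a factor of exact order $|k|$. Localized states persist when the bare attraction is removed or made weakly repulsive, and in continuous time they are stable. The threshold for negative energy behaves differently: it exceeds the gauge-free one by an amount of exact order $|k|\log(1/|k|)$.\par}
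\bigskip

A Chern-Simons field attaches magnetic flux to the density of matter, and in the continuous plane this flux opposes self-focusing \cite{JP,BBS}. The competition is governed by $C=g|k|$, where $g$ is the bare coupling. In the units used below, states of negative energy exist precisely for $C>1$ \cite{ALN}. For $C<1$ the energy is positive, and scale invariance excludes localized stationary states. Abramyan, Protogenov and Verbus at first found repulsion on the lattice as well \cite{APV0}. They then made all components of the gauge potential compact and observed numerically, on lattices of size at most $20$, that the critical number falls below its gauge-free value at small $C$ \cite{APV}. They interpreted this as a Chern-Simons attraction, regarded both a bare attraction and a discrete time as necessary for it, and left the case $C=0$ open.

In this paper we prove that the attraction exists on the infinite lattice and find its strength. The critical number tends to zero linearly in $C$. Neither of the two conditions just mentioned is needed: the gauge field binds matter by itself, and it does so in continuous time too. We also show that the effect cannot lower the threshold for negative energy.

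Let $\psi\in\ell^2(\Z^2)$ be complex, $\rho=|\psi|$ and $|x|=|x_1|+|x_2|$. A stationary state of frequency $\lambda>0$ obeys
\begin{equation}\label{eq}
\Delta_A\psi+2C\rho^2\psi+\frac{\sin\tau(w-\lambda)}{\tau}\,\psi=0,
\qquad
\Delta_A\psi(x)=\sum_{y\sim x}U_{xy}\psi(y)-4\psi(x).
\end{equation}
Here $U_{x,x+e_j}=\overline{U_{x+e_j,x}}=e^{iA_j(x)}$ and $\tau\ge0$ is the time step. At $\tau=0$ the last term is $(w-\lambda)\psi$. The spatial and temporal components of the potential are
\begin{gather}
A_j=a_j*\rho^2,\qquad a_1(x)=G(x)-G(x-e_2),\qquad a_2(x)=G(x-e_1)-G(x),\label{A}\\
w(y)=-\sum_{x,j}a_j(x-y)J_{x,x+e_j},\qquad
J_{xy}=2\,{\rm Im}\big(\overline{\psi(x)}\,U_{xy}\psi(y)\big).\label{w}
\end{gather}
$G$ is the lattice Green function, $-\Delta G=\delta_0$, and $|a_j(x)|\le K/(1+|x|)$ \cite[Sec.~4.4]{LL}. Throughout, $K$ and $c$ are positive constants that may change from line to line. By (\ref{A}), the flux through the plaquette $p_x$ with lower left corner $x$ equals $\rho(x)^2$, as in Ref.~\cite{Fr}. Two link fields whose fluxes agree modulo $2\pi$ differ by a gauge transformation, which preserves $\rho$, $J$ and $w$.

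This is the model of Ref.~\cite{APV} written in gauge-invariant form. We allow $\psi$ to have a phase, and we place the differences in (\ref{A}) and (\ref{w}) so that the flux law is exact. We also keep the full current $J$, which Ref.~\cite{APV} replaces by its small-field form $(\rho(x)^2+\rho(x+e_j)^2)A_j$. For $\lambda=1/\tau$, Eq.~(\ref{eq}) multiplied by $\tau$ contains their term $\sin(W-1)$ with $W=\tau w$, and describes a lattice of spacing $\tau^{-1/2}$. Their equation is written with unit spacing.

We use the functionals
\[
N=\sum_x\rho^2,\quad P=\sum_x\rho^4,\quad
T=\sum_{x,j}|U_{x,x+e_j}\psi(x+e_j)-\psi(x)|^2,\quad H=T-CP,
\]
and write $T_0$ for $T$ with $U=1$. The map $\psi\mapsto A$ is a bounded quadratic map from $\ell^2$ to $\ell^\infty$, so $H$ is smooth, with derivatives bounded on bounded sets. Since $\partial T/\partial A_j(x)=J_{x,x+e_j}$, we have
\[
\partial H/\partial\bar\psi=-\Delta_A\psi-w\psi-2C\rho^2\psi .
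\]
Thus for $\tau=0$ the solutions of (\ref{eq}) are the critical points of $S=H+\lambda N$. They give the standing waves $e^{i\lambda t}\psi$ of the evolution $i\partial_t\Psi=\partial H/\partial\bar\Psi$, which is global in $\ell^2$ and conserves $H$ and $N$.

The object of our study is the critical number at given $\tau$, $\lambda$ and $C>0$,
\[
\cN(C)=\inf\{2CN(\psi):\ \psi\neq0\ \mbox{solves (\ref{eq})}\}.
\]
The factor $2C$ makes its gauge-free counterpart $\cN_0$, defined with $A=w=0$, independent of $C$. In this normalization the continuum value is the number $11.70$ used in Ref.~\cite{APV}. Attraction means $\cN(C)<\cN_0$.

\begin{theorem}\label{t1}
Let $\tau=0$ and $\lambda>0$. There are $n_*,\delta,K>0$, depending only on $\lambda$, such that for every integer $n\ge n_*$ and every real $C$ with $|C|n\le\delta$, Eq.~(\ref{eq}) has a nonempty compact set of exponentially decaying solutions with
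\[
|\rho(0)^2-2\pi n|<\pi,\qquad N\le Kn .
\]
This set is Lyapunov stable in $\ell^2$. In particular, at $C=0$ there are infinitely many stable sets of localized states at each frequency.
\end{theorem}

\begin{theorem}\label{t2}
Let $\lambda=1/\tau$ and $s=\sin1$.

{\rm(a)} There is $\tau_0>0$ such that for $0<\tau\le\tau_0$ and $|C|\le\tau^3/50$, Eq.~(\ref{eq}) has an exponentially decaying solution with $N=10\tau^{-4}(1+O(\tau^2))$.

{\rm(b)} Fix any $C>0$. As $\tau\to0$, we have $\cN_0=s/\tau+4+O(\tau^3)$, and Eq.~(\ref{eq}) has a solution with
\begin{equation}\label{osc}
2CN=\cN_0+\frac{\tau^2\cos1}{Cs^2}\,\sin\frac{s/\tau+4}{2C}+O(\tau^3).
\end{equation}
\end{theorem}

\begin{theorem}\label{t3}
Let $\tau\ge0$, $\lambda>0$ and $\tau\lambda\le\pi$. Every nonzero solution of (\ref{eq}) has $N\ge1/(K+\max(C,0))$, where $K$ is an absolute constant. Moreover $\cN_0\ge2$.
\end{theorem}

Together these give our main result. For $\tau=0$ and any $\lambda>0$, and also for $\tau=1/\lambda\le\tau_0$,
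\begin{equation}\label{main}
c\,C\le\cN(C)\le K\,C\qquad\mbox{for all small }C>0,
\end{equation}
with $c,K$ depending on $\tau$ and $\lambda$. Hence $\cN(C)/\cN_0\to0$. Formula (\ref{osc}) shows in addition that for every $C>0$, including the semion value $C=2$ singled out in Ref.~\cite{APV}, attraction occurs on infinitely many intervals of lattice spacings.

A second critical number is the excitation threshold
\[
\nu(C)=\inf\{2CN(\psi):H(\psi)<0\}.
\]
Without the gauge field it is Weinstein's threshold \cite{We},
\[
\nu_0=\inf Q,\qquad Q(u)=2T_0(u)N(u)/P(u),
\]
where the infimum is over real $u\ne0$.

\begin{theorem}\label{t4}
For all $C>0$ we have $\nu(C)\ge\nu_0$. For all small $C>0$,
\[
c\,C\log(1/C)\le\nu(C)-\nu_0\le K\,C\log(1/C).
\]
\end{theorem}

The mechanism behind these results is flux quantization. A flux in $2\pi\Z$ is invisible on the lattice, whereas an odd multiple of $\pi$ at a dense site costs an energy proportional to the density. The central density is therefore trapped between two barriers. Two lemmas make this precise.

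Put $z=1/(4+\lambda)$ and $G_\lambda=(-\Delta+\lambda)^{-1}\delta_0$. Then
\begin{equation}\label{walk}
G_\lambda(x)=\sum_{l\ge0}c_l(x)z^{l+1}=\int_0^\infty e^{-(4+\lambda)t}I_{x_1}(2t)I_{x_2}(2t)\,dt ,
\end{equation}
where $c_l(x)$ counts the walks of length $l$ from $0$ to $x$, and $I_n$ is the modified Bessel function. Let $\kappa=1/G_\lambda(0)$ and $\gamma=2z^5\kappa^2$.

\begin{lemma}\label{l1}
Every $\psi\in\ell^2$ satisfies $T+\lambda N\ge[\kappa+\gamma(1-\cos\rho(0)^2)]\,\rho(0)^2$.
\end{lemma}

\begin{proof}
We keep a remainder in the walk proof of the diamagnetic inequality \cite{BFS}. The diagonal element $D=(-\Delta_A+\lambda)^{-1}(0,0)>0$ is given by the series (\ref{walk}), with each closed walk weighted by the cosine of its flux. Bound all cosines by $1$, except for the two walks of length four around $p_0$. This gives $D\le\kappa^{-1}-2z^5(1-\cos\rho(0)^2)$, so $1/D\ge\kappa+\gamma(1-\cos\rho(0)^2)$. By the Cauchy-Schwarz inequality, $\rho(0)^2\le D\,(T+\lambda N)$.
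\end{proof}

\begin{lemma}\label{l2}
If $\phi\in\ell^2$, $\phi\ge0$ and $\phi^2$ takes values in $2\pi\Z$, then some $\psi$ has $|\psi|=\phi$ and $T(\psi)=T_0(\phi)$. If $M\ge2$ and $K_1^{-1}\sqrt M\,G_\lambda\le r\le K_1\sqrt M\,G_\lambda$, then the rounded profile $\phi=(2\pi\lfloor r^2/2\pi\rfloor)^{1/2}$ satisfies
\[
\|\phi-r\|_2^2\le K(\lambda,K_1)\log M .
\]
\end{lemma}

\begin{proof}
The first statement holds because the field generated by $\phi$ is a pure gauge. For the second, note that $|\phi-r|\le\min(r,2\pi/r)$. It therefore suffices to estimate the sum of $h=\min(MG_\lambda^2,1/(MG_\lambda^2))$.

Since $I_n$ is even in $n$ and decreases with $|n|$, the function $G_\lambda$ is even in each $x_j$ and decreases with $|x_j|$. Inserting this in $(4+\lambda)G_\lambda(x)=\sum_{y\sim x}G_\lambda(y)$, we get
\begin{align*}
G_\lambda(x-e_1-e_2)&\ge(1+\lambda/2)\,G_\lambda(x)&&(x_1,x_2\ge1),\\
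G_\lambda(x-e_1)&\ge(1+\lambda)\,G_\lambda(x)&&(x_1\ge1,\ x_2=0).
\end{align*}
Cover each quadrant by the diagonal rays that start on the axes. By the first inequality, the sum of $h$ on the ray starting at $y$ is at most $K\min(1,MG_\lambda(y)^2)$. By the second, the sum of these bounds over $y$ is at most $K\log M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Put $M=2\pi n$ and $R=(\kappa+2\gamma)M/\lambda$, and let
\[
\Omega=\{\psi:\ |\rho(0)^2-M|\le\pi,\ N\le R\}.
\]
Choose $\delta$ so that $|C|n\le\delta$ implies $|C|R^2\le\gamma M/4$. Then on $\Omega$ we have $|C|P\le\gamma M/4$ and $|C|\rho^2\le|C|R\le\lambda/8$.

On the boundary of $\Omega$, either $N=R$ or $\rho(0)^2=M\pm\pi$. In both cases $T+\lambda N\ge(\kappa+2\gamma)(M-\pi)$, in the second by Lemma \ref{l1}. So for large $n$,
\begin{equation}\label{wall}
S>(\kappa+\gamma)M\qquad\mbox{on }\partial\Omega .
\end{equation}

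Next take $r=\kappa\sqrt M\,G_\lambda$ and its rounding $\phi$. Since $r(0)^2=M$, the difference $\phi-r$ vanishes at the origin, while $(-\Delta+\lambda)r$ vanishes elsewhere. The state $\psi$ of Lemma \ref{l2} therefore has
\[
T+\lambda N=\kappa M+(T_0+\lambda N)(\phi-r)\le\kappa M+K\log M .
\]
For large $n$ it lies in $\Omega$ and has $S<(\kappa+\gamma)M$.

Let $\psi_m$ be a minimizing sequence for $S$ in $\Omega$. A subsequence converges pointwise to some $\psi\in\Omega$. The potentials also converge pointwise, because $\rho_m^2$ is bounded in $\ell^1$ and $a_j$ vanishes at infinity. On $\Omega$, the functional $S-\lambda N/2$ is a sum of nonnegative link and site terms. Fatou's lemma applies to it and to $\lambda N/2$ separately. Hence $\psi$ is a minimizer and $N(\psi_m)\to N(\psi)$, so the convergence is strong.

The set $\mathcal M$ of minimizers is thus nonempty and compact. By (\ref{wall}) it lies in the interior of $\Omega$, and its elements solve (\ref{eq}). For any of them $w$ and $\rho$ vanish at infinity, so (\ref{eq}) gives $(-\Delta+\lambda/2)\rho\le0$ outside a finite set. Convolution with $G_{\lambda/2}$ gives exponential decay.

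Stability follows by the argument of Ref.~\cite{CL}. Since $S$ is conserved, (\ref{wall}) confines to $\Omega$ every trajectory that starts there with $S<(\kappa+\gamma)M$. If a sequence of initial data approaches $\mathcal M$, the values of their trajectories at arbitrary times form a minimizing sequence. That sequence approaches $\mathcal M$ by the compactness just proved.
\end{proof}

In discrete time we have no variational principle for (\ref{eq}). We use instead a fixed point argument near the anti-continuum limit \cite{MA}.

\begin{proof}[Proof of Theorem \ref{t2}]
Regard the fluxes $b=(b_x)\in\ell^1$, numbers $d_x\in[1/2,1]$ for $x\ne0$, and $M\ge0$ as independent parameters. Define $U$ by $A_j=a_j*b$ and solve the linear problem
\begin{equation}\label{lin}
u_0=1,\qquad d_xu_x=\tau\sum_{y\sim x}U_{xy}u_y\quad(x\ne0).
\end{equation}
For $\tau\le1/16$ its unique bounded solution is a sum over walks from $x$ stopped at $0$, in which a step from $y$ to $y'$ has weight $\tau U_{yy'}/d_y$. Hence $|u_x|\le2(8\tau)^{|x|}$, and the shortest walks give $u_x$ up to $O(\tau^{|x|+2})$.

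Put $\psi=\sqrt M\,u$, and define $d_0$ by extending the second equation in (\ref{lin}) to $x=0$. As $d_x$ is real for $x\neq 0$, the current $J$ is conserved at these sites. Summing over them shows that it is conserved at $0$ too, so $d_0$ is real. The walk expansion gives
\begin{equation}\label{exp}
d_0=\tau^2\sum_{|y|=1}d_y^{-1}+O(\tau^4),\qquad
\sum_x|u_x|^2=1+\tau^2\sum_{|y|=1}d_y^{-2}+O(\tau^4).
\end{equation}
With $W=\tau w$ computed from (\ref{w}), the function $\psi$ is gauge equivalent to a solution of (\ref{eq}) provided that, for all $x$,
\begin{equation}\label{sys}
b_x\equiv M|u_x|^2\pmod{2\pi},\qquad d_x=4\tau-\sin(W_x-1)-2\tau CM|u_x|^2 .
\end{equation}

We now compute $W$. A conserved, exponentially decaying current has an exponentially decaying stream function $\sigma$, with
\[
J_{x,x+e_1}=\sigma(x)-\sigma(x-e_2),\qquad J_{x,x+e_2}=\sigma(x-e_1)-\sigma(x).
\]
Summation by parts in (\ref{w}) gives $w=-\sigma$. Thus $-w(x)$ is the total counterclockwise current across a ray from the centre of $p_x$ in any lattice direction.

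Let $q=-e_1-e_2$ and $X=\{0,-e_1,-e_2,q\}$. The plaquettes $p_x$ with $x\in X$ are those touching the origin. For $x\notin X$, a ray directed away from the origin meets only links $yy'$ with $|y|+|y'|\ge5$. For $x\in X$, let $0,y_1,y_2,y_3$ be the corners of $p_x$ in counterclockwise order, and take the ray through the link $y_1y_2$. Its other links have $|y|+|y'|\ge5$, and
\[
\bar u_{y_1}U_{y_1y_2}u_{y_2}=\frac{\tau^3}{d_{y_1}d_{y_2}}\Big(\frac1{d_{y_1}}+\frac{e^{ib_x}}{d_{y_3}}\Big)+O(\tau^5).
\]
Consequently, uniformly in the parameters,
\begin{equation}\label{W}
W_x=-\frac{2M\tau^4\sin b_x}{d_{y_1}d_{y_2}d_{y_3}}+O(M\tau^6)\quad(x\in X),\qquad
W_x=O(M\tau^6)\quad(x\notin X).
\end{equation}

(a) Set
\[
n_0=\Big\lfloor\frac{10}{2\pi\tau^4}\Big\rfloor,\qquad
n_{-e_j}=\Big\lfloor\frac{10}{2\pi\tau^2s^2}\Big\rfloor,\qquad n_q=13,\qquad M=2\pi n_0+b_0 .
\]
Then $M\tau^4=10+O(\tau^4)$ and $2\tau|C|M<1/2$ for small $\tau$. Let the parameters range over the following product of intervals:
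\begin{gather*}
|b_x|\le0.2\quad(x\in X),\qquad |d_{-e_j}/s-1|\le0.01,\qquad|d_q/s-1|\le0.1,\\
0\le b_x\le44\tau^{-4}(8\tau)^{2|x|},\qquad 1/2\le d_x\le1\qquad(x\notin X).
\end{gather*}
For $x\notin X$, map $b_x$ and $d_x$ to the right-hand sides in (\ref{sys}). The images lie in the stated intervals, the second because it equals $s+O(\tau)$. For the seven remaining coordinates, use the maps
\[
b_x\mapsto b_x+W_x-\theta_x\quad(x\in X),\qquad
d_x\mapsto d_x+M|u_x|^2-2\pi n_x-b_x\quad(x\in X\setminus\{0\}),
\]
each followed by projection onto its interval. Here
\[
\theta_x=1+\arcsin\big(4\tau-d_x-2\tau CM|u_x|^2\big).
\]
For small $\tau$ the argument of the arcsine lies in $[-0.95,0.95]$, so $|\theta_x|<2.6$. The resulting map is continuous in the product topology, by dominated convergence. The Schauder-Tychonoff theorem gives a fixed point.

At each endpoint of the seven intervals, the increment points strictly inward when $\tau$ is small:
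\begin{itemize}
\item At $b_x=\pm0.2$, Eq.~(\ref{W}) gives $\mp W_x>3.9$.
\item We have $M|u_{-e_j}|^2=10\tau^{-2}d_{-e_j}^{-2}+O(1)$. This exceeds $2\pi n_{-e_j}+b_{-e_j}$ at $d_{-e_j}=0.99s$ and is smaller at $d_{-e_j}=1.01s$.
\item We have $M|u_q|^2=10\,d_q^{-2}\,|d_{-e_1}^{-1}+e^{ib_q}d_{-e_2}^{-1}|^2+O(\tau^2)$. The main term is at least $40s^{-4}(0.9\cdot1.01)^{-2}\cos^2(0.1)>95$ at $d_q=0.9s$, and at most $40s^{-4}(1.1\cdot0.99)^{-2}<68$ at $d_q=1.1s$. Meanwhile $81<2\pi n_q+b_q<82$.
\end{itemize}
So these seven coordinates of the fixed point are interior, and their increments vanish. Thus (\ref{sys}) holds everywhere, and (\ref{exp}) gives the value of $N$.

(b) Now the constants may depend on $C$. Put $\mu=2\tau CM$, and let
\[
0\le\mu\le2,\qquad0\le b_x\le4(\tau C)^{-1}(8\tau)^{2|x|},\qquad1/2\le d_x\le1\quad(x\neq0).
\]
Then $W=O(\tau^3)$ by (\ref{W}). Map $b_x$ and $d_x$ to the right-hand sides in (\ref{sys}), and $\mu$ to $4\tau-d_0-\sin(W_0-1)$. The last two images are $s+O(\tau)$, so the product of intervals is preserved. A fixed point exists and solves (\ref{sys}).

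Write $\alpha=s+4\tau$. Then $d_x=\alpha+O(\tau^2)$ for $x\ne0$, and (\ref{exp}) gives
\begin{gather*}
\mu=\alpha-4\tau^2/\alpha-W_0\cos1+O(\tau^4),\\
2\tau CN=\mu\big(1+4\tau^2/\alpha^2+O(\tau^4)\big)=\alpha-W_0\cos1+O(\tau^4).
\end{gather*}
Since $b_0=M=\alpha/(2\tau C)+O(\tau)$, Eq.~(\ref{W}) yields
\[
W_0=-\frac{\tau^3}{Cs^2}\sin\frac{\alpha}{2\tau C}+O(\tau^4).
\]

The same construction with $U=1$ and $W=0$ gives a gauge-free solution with $2\tau CN=\alpha+O(\tau^4)$. Conversely, take any nonzero gauge-free solution with $2\tau CN\le s+1/4$, and put the maximum of $\rho$ at the origin. The equation there gives $|\alpha-2\tau C\rho(0)^2|\le4\tau$, so $2\tau C\rho(0)^2\ge s$. Hence $2\tau C\rho^2\le1/4$ at all other sites. Then $\psi/\psi(0)$ solves (\ref{lin}) with $d_x=\alpha-2\tau C\rho(x)^2\in[1/2,1]$, and the same expansion applies. Therefore $\tau\cN_0=\alpha+O(\tau^4)$, and (\ref{osc}) follows.
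\end{proof}

The two remaining proofs use the identity
\begin{equation}\label{dia}
T(\psi)=T_0(\rho)+F,\qquad F=\sum_{\rm links}2\rho(x)\rho(y)(1-\cos\vartheta_{xy})\ge0,
\end{equation}
where $\vartheta_{xy}$ is the argument of $\overline{\psi(x)}U_{xy}\psi(y)$. They also use the lattice form of Ladyzhenskaya's inequality,
\begin{equation}\label{lad}
P\le\tfrac14\|\nabla_1\rho^2\|_1\|\nabla_2\rho^2\|_1\le N\|\nabla_1\rho\|_2\|\nabla_2\rho\|_2\le\tfrac12NT_0(\rho).
\end{equation}
Its first step holds because $\rho(x)^2$ is at most half the total variation of $\rho^2$ along the row through $x$, and likewise along the column.

\begin{proof}[Proof of Theorem \ref{t3}]
Since $\sin\tau\lambda\ge0$, we have $\tau^{-1}\sin\tau(w-\lambda)\le|w|$, and the same bound holds at $\tau=0$. Pairing (\ref{eq}) with $\psi$ gives
\[
T\le2CP+\sum_x|w|\rho^2 .
\]
We have $|J_{xy}|\le2\rho(x)|U_{xy}\psi(y)-\psi(x)|$. The Hardy-Littlewood-Sobolev inequality \cite[Thm.~4.3]{LiLo}, applied to step functions, gives
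\[
\||a_j|*\rho^2\|_4\le K\|\rho^2\|_{4/3}\le KN^{1/2}P^{1/4}.
\]
By (\ref{w}), H\"older's inequality, (\ref{dia}) and (\ref{lad}),
\[
\sum_x|w|\rho^2\le\sum_{x,j}(|a_j|*\rho^2)(x)\,|J_{x,x+e_j}|\le K(NPT)^{1/2}\le KNT .
\]
Thus $0<T\le(K+\max(C,0))NT$. Without the gauge field the same computation reads $T_0\le CNT_0$, so $2CN\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
By (\ref{dia}) and $P\le N^2$, the inequality $H<0$ implies
\begin{equation}\label{neg}
2CN>Q(\rho)+2F/N .
\end{equation}
Hence $\nu(C)\ge\nu_0$. Also $4\le\nu_0\le8$, by (\ref{lad}) and the trial function $\delta_0$.

We need two properties of $Q$. The first is that, for some absolute $\lambda_1>0$,
\begin{equation}\label{nv}
Q(u)\le9\quad\Longrightarrow\quad T_0/N\in[\lambda_1,8],\qquad\max u^2\ge P/N\ge2\lambda_1N/9 .
\end{equation}
To see this, cut the plaquettes by parallel diagonals and let $\tilde u$ be the piecewise linear interpolant. Then $\int|\nabla\tilde u|^2=T_0$, $\int\tilde u^2\le N$ and $\|\tilde u\|_4\ge P^{1/4}-KT_0^{1/2}$. The continuum inequality $\int\tilde u^4\le\frac{16}{27\pi}\int\tilde u^2\int|\nabla\tilde u|^2$ \cite{Le} gives
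\[
(2/Q)^{1/4}\le\big(16/(27\pi)\big)^{1/4}+K(T_0/N)^{1/4}.
\]
Since $16/(27\pi)<2/9$, we obtain (\ref{nv}).

The second property concerns the gradient of $Q$, which is $(2Q/T_0)f$ with
\[
f=-\Delta u+(T_0/N)u-(Q/N)u^3 .
\]
If $N(u)=1$ and $Q(u)\le9$, then by (\ref{nv}) the first two derivatives of $Q$ are uniformly bounded in a ball of fixed radius about $u$. A short step against the gradient lowers $Q$ by at least $c\|f\|_2^2$, and $Q$ cannot fall below $\nu_0$. After rescaling, this reads
\begin{equation}\label{res}
Q(u)\le9\quad\Longrightarrow\quad Q(u)-\nu_0\ge c\|f\|_2^2/N .
\end{equation}

\emph{Lower bound.} Let $H(\psi)<0$. We may assume $2CN\le9$, so that $Q(\rho)\le9$ and $2/C\le N\le9/(2C)$. Put $\lambda=T_0(\rho)/N$ and $v=G_\lambda*(Q\rho^3/N)$. Then $\rho-v=G_\lambda*f$, so $\|\rho-v\|_2\le\|f\|_2/\lambda_1$. By (\ref{neg}) and (\ref{res}),
\begin{equation}\label{gap}
2CN-\nu_0\ge cC\big(\|\rho-v\|_2^2+F\big).
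\end{equation}

Place the maximum of $\rho$ at the origin. Then $v(0)\ge cC^{-1/2}$ by (\ref{nv}). Since $v\ge0$ and $(-\Delta+\lambda)v\ge0$, neighbouring values of $v$ differ by a factor of at most $12$. So $v(0,m)\ge1$ for $|m|\le c\log(1/C)$. In each such row with $m$ even, let $x$ be the first site to the right of $(0,m)$ with $v(x)<1$. Then $v(x)\ge1/12$, and $v\ge12^{-3}$ at all corners of $p_x$.

If $|\rho-v|>12^{-3}/2$ at one of these corners, that corner contributes at least $c$ to $\|\rho-v\|_2^2$. Otherwise $\rho\ge12^{-3}/2$ at all four corners, and the flux $\rho(x)^2$ lies in $[24^{-2},4]$. The four angles $\vartheta$ around $p_x$ add up to this flux modulo $2\pi$, so $p_x$ contributes at least $c$ to $F$. The chosen plaquettes are disjoint, and (\ref{gap}) gives the lower bound.

\emph{Upper bound.} We first recall the standard argument that $\nu_0$ is attained (cf.\ \cite{We}). By (\ref{nv}), a nonnegative minimizing sequence $u_m$ with $N=1$ has, after translations, a subsequence with a pointwise limit $u\ne0$. Let $T',N',P'$ be subsequential limits of $T_0,N,P$ on $u_m-u$. Weak convergence and the Brezis-Lieb lemma \cite[Thm.~1.9]{LiLo} give
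\[
\nu_0(P(u)+P')=2(T_0(u)+T')(N(u)+N')\ge2T_0(u)N(u)+\nu_0P'.
\]
So $Q(u)=\nu_0$. Normalize $u$ by $N(u)=\nu_0$. Then $f=0$ means $u=G_\lambda*u^3$ with $\lambda=T_0(u)/\nu_0$, and in particular $u\ge cG_\lambda$.

We also have $u\le KG_\lambda$. Define $\lambda'<\lambda$ by $(4+\lambda')^2=(4+\lambda)(4+\lambda/2)$. Outside a finite set $(-\Delta+\lambda')u\le0$, so $u\le KG_{\lambda'}$. The Cauchy-Schwarz inequality in (\ref{walk}) gives $G_{\lambda'}^2\le G_\lambda G_{\lambda/2}$. Splitting walks at their first visit to $y$ gives $G_\lambda(x-y)G_\lambda(y)\le G_\lambda(0)G_\lambda(x)$. Hence
\[
u(x)\le K\sum_yG_\lambda(x-y)G_\lambda(y)G_{\lambda/2}(y)\le KG_\lambda(x).
\]

Put $L=\log(1/C)$, and round $r=u/\sqrt{2C}$ to $\phi$ as in Lemma \ref{l2}. Then $\|\phi-r\|_2^2\le KL$, and exponential decay gives
\[
0\le N(r)-N(\phi)\le\sum_x\min(r^2,2\pi)\le KL^2.
\]
Fix $\Lambda>0$. Raise $\phi(0)^2$ by a multiple of $2\pi$ to obtain $\phi'$ with
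\[
\Lambda L\le N(\phi')-N(r)\le\Lambda L+2\pi .
\]
Since $\phi(0)\ge cC^{-1/2}$, this changes $\phi(0)$ by $o(1)$ as $C\to0$. The function $r$ minimizes $Q$, so for small $C$
\[
Q(\phi')\le\nu_0+K\|\phi'-r\|_2^2/N(r)\le\nu_0+K'CL,
\]
with $K'$ independent of $\Lambda$. Take $\Lambda=K'$. Then $2CN(\phi')\ge\nu_0+2K'CL>Q(\phi')$. The state that Lemma \ref{l2} associates with $\phi'$ therefore has $H<0$, and $2CN\le\nu_0+KCL$.
\end{proof}

Theorems \ref{t1} and \ref{t4} together describe the nature of the attraction. Every state with $2CN<\nu_0$ has positive energy. The states of Theorem \ref{t1} in this range are held together by the barrier (\ref{wall}) and the conservation laws, and this is enough to keep them localized for all time. Theorem \ref{t4} also shows that the lattice almost cancels the Chern-Simons repulsion at small $C$, where the continuum threshold is infinite.

We add a remark on related work. The closest rigorous result known to us is that of Huh, Hussain and Pelinovsky \cite{HHP}. They construct bound states of a one-dimensional Chern-Simons lattice with positive bare coupling in the anti-continuum limit, where the gauge field contributes an attractive term, and they point out obstacles in two dimensions. Binding without on-site attraction has been found in other one-dimensional models, namely chains with density-dependent hopping \cite{FSO} and few-body states of the anyon-Hubbard model \cite{Te}. One-dimensional chains have no plaquettes, so the flux barrier used here has no analogue in them. The estimate of $w$ in Theorem \ref{t3} is a lattice version of known continuum bounds on the self-generated field \cite{LR}.

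The range of our results is limited in two ways. The law (\ref{main}) is asymptotic, and its constants have not been optimized. In discrete time our existence proof needs a coarse lattice: at the unit spacing $\tau=\lambda=1$ of Ref.~\cite{APV} we prove only the lower bound of Theorem \ref{t3}. All the statements concern the classical field equation, and we make no claim about quantum pairing.

In conclusion, the lattice Chern-Simons field binds matter with no help from a bare attraction, in continuous time at every frequency and in discrete time on a coarse lattice. As $C\to0$, the critical number for localized states vanishes at the exact order $C$. The threshold for negative energy approaches its gauge-free value from above at the exact order $C\log(1/C)$.

\end{document}
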